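\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Generic automorphisms for alternating forms]{Generic automorphisms for alternating forms: a counterexample to a conjecture of Pillay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generic automorphism, Model companion, Unstable theory, Symplectic space, Annihilator, Coherency}
\subjclass[2020]{03C10, 03C45, 03C60, 15A63}

\begin{abstract}
A model complete theory $T$ \emph{admits a generic automorphism} if the theory of its models equipped with an automorphism has a model companion. A conjecture of Pillay predicts that this never happens when $T$ is unstable. We disprove it: infinite-dimensional symplectic spaces over a finite field admit a generic automorphism, and indeed a generic action of any group. Generic alternating forms in three or more variables do not. Both results involve computing the annihilator of the fixed vectors; the proof of the second is organised like an argument of Brookes, Gould and Ru\v{s}kuc for coherency of monoids.
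\end{abstract}

\maketitle

\section{Introduction}

A model complete theory $T$ \emph{admits a generic automorphism} if the theory
\[
T_\sigma=T\cup\{\text{$\sigma$ is an automorphism}\}
\]
has a model companion, which is then denoted by $TA$. The subject goes back to Lascar \cite{Las}. Its best known instance is the theory ACFA of existentially closed difference fields \cite{Mac,CH}, and it is a standard source of simple theories \cite{CP}.

For stable $T$ the existence of $TA$ has been studied in detail. Kikyo and Pillay related it to the definable multiplicity property \cite{KP}, and Baldwin and Shelah found a necessary and sufficient condition \cite{BS}. Kudaibergenov showed that a stable theory with the finite cover property admits no generic automorphism.

Having observed that the random graph admits none either, Pillay conjectured that the finite cover property always rules out $TA$; see the introduction to \cite{KS} for this history. Every unstable theory has the finite cover property \cite[Chapter II]{She}, so the conjecture amounts to saying that \emph{if $TA$ exists then $T$ is stable}. Kikyo \cite{Kik} proved this when $T$ does not have the independence property, and when $T_\sigma$ has the amalgamation property. Kikyo and Shelah \cite{KS} then excluded all theories with the strict order property. To our knowledge the conjecture has remained open since. We show that it is false.

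Let $T_k$ be the theory of the generic alternating $k$-linear form over a fixed finite field. Thus $T_2$ is the theory of infinite-dimensional symplectic spaces. Each $T_k$ with $k\geq2$ is unstable and $\aleph_0$-categorical, and eliminates quantifiers in a finite language. Corollary~\ref{cor:T2} and Theorem~\ref{thm:Tk} combine to give the following.

\begin{mainthm}
For $k\geq 2$, the unstable theory $T_k$ admits a generic automorphism if and only if $k=2$. Moreover, for every group $G$, the theory of models of $T_2$ with an action of $G$ by automorphisms has a model companion.
\end{mainthm}

Our negative result has a parallel in semigroup theory. The right acts of a monoid have a model companion precisely when the monoid is right coherent \cite{Whe}. Brookes, Gould and Ru\v{s}kuc \cite{BGR} found a configuration, consisting of a shift $g$ and an idempotent with independent translates, which destroys coherency in every monoid containing it. They compute an annihilator associated with the equation $xg=x$, write it as the union of an ascending chain, and use the configuration to show that the chain never stops.

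Section~\ref{sec:ann} follows the same outline for the equation $\sigma z=z$. The annihilator now lies in the $(k-1)$st exterior power of the space, and the configuration is a tuple of vectors with linearly independent translates. For $k\geq3$ the chain never stops. For $k=2$ it stops at its first term, because a sum of vectors is again a vector. Imposing the resulting description of annihilators for all linear systems gives the main axiom scheme of $TA$.

Two further debts should be recorded. Testing a tuple against its distant translates by means of a fixed point is the idea behind the known argument for the random graph; compare \cite{Kik}. The annihilator scheme is a form of the duality for positive primitive formulas in modules \cite[Section 1.3]{Pre}.

Section~\ref{sec:prelim} fixes notation. The counterexample is in Section~\ref{sec:pos}. Section~\ref{sec:ann} studies the chain of annihilators for general $k$, and Section~\ref{sec:neg} draws the negative conclusions.

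\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a finite field of arbitrary characteristic.

\subsection{Model companions}\label{ss:mc}
A model $M$ of a theory $U$ is \emph{existentially closed} if every quantifier-free formula with parameters in $M$ that has a solution in some model of $U$ extending $M$ has one in $M$. A \emph{model companion} of $U$ is a model complete theory with the same universal consequences as $U$. An $\forall\exists$-theory has a model companion if and only if its existentially closed models form an elementary class, and these are then exactly the models of the companion \cite[Theorem 8.3.6]{Hod}.

\subsection{Alternating forms}\label{ss:forms}
For $k\geq2$, let $U_k$ be the universal theory of $F$-vector spaces $V$ with an alternating $k$-linear form $\omega\colon V^k\to F$, possibly degenerate. The language is that of $F$-vector spaces, with a predicate for $\omega(x_1,\dots,x_k)=c$ for each $c\in F$.

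An alternating form may be prescribed freely on the increasing $k$-tuples from an ordered basis. Consequently the finite models of $U_k$ form a uniformly locally finite Fra\"iss\'e class. The theory $T_k$ of its limit is $\aleph_0$-categorical, eliminates quantifiers, and is the model companion of $U_k$ \cite[Section 7.4]{Hod}. The models of $T_2$ are the infinite-dimensional spaces with a nondegenerate alternating form.

For any $n$, take a basis consisting of $n$ disjoint $(k-1)$-tuples $a_1,\dots,a_n$ and further vectors $z_I$, for $I\subseteq\{1,\dots,n\}$. We may arrange that $\omega(z_I,a_i)=1$ exactly when $i\in I$. So $T_k$ has the independence property, and is unstable.

\subsection{Automorphisms}\label{ss:aut}
We include a symbol for $\sigma^{-1}$ alongside $\sigma$. This changes neither the models of $(T_k)_\sigma$ nor the embeddings between them, and it makes $(U_k)_\sigma$ universal.

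Let $(V,\sigma)$ be a model of $(U_k)_\sigma$, and embed $V$ in a sufficiently strongly homogeneous model of $T_k$. By quantifier elimination $\sigma$ is a partial elementary map, so it extends to an automorphism. Hence $(U_k)_\sigma$ and $(T_k)_\sigma$ have the same universal consequences, and a model companion of either is a model companion of both.

\subsection{Alternating modules}\label{ss:mod}
Let $R$ be a unital $F$-algebra with an \emph{involution}, that is, an $F$-linear map $r\mapsto r^*$ with $(rs)^*=s^*r^*$ and $r^{**}=r$. An \emph{alternating $R$-module} is a left $R$-module $V$ with an alternating $F$-bilinear form $V\times V\to F$, possibly degenerate, such that
\[
\la rx,y\ra=\la x,r^*y\ra\qquad(r\in R,\ x,y\in V).
\]
These are the models of a universal theory $U(R)$, in the language of $U_2$ with a function symbol for each $r\in R$.

If $R=FG$ is a group algebra and $g^*=g^{-1}$, then $U(R)$ describes actions of $G$ on models of $U_2$. In particular, for $R=F[t,t^{-1}]$ we recover $(U_2)_\sigma$, with $t$ acting as $\sigma$.

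\subsection{Matrices}\label{ss:mat}
For $x,y\in V^n$ put
\[
x\cdot y:=\sum_{i}\la x_i,y_i\ra,\qquad [x,y]:=\big(\la x_i,y_j\ra\big)_{i,j}.
\]
Then $y\cdot x=-x\cdot y$ and $[y,x]=-[x,y]^{\mathsf T}$. The \emph{annihilator} of $X\subseteq V^n$ is
\[
X^\perp:=\{y\in V^n\mid x\cdot y=0\text{ for all }x\in X\}.
\]
An $m\times n$ matrix $A$ over $R$ defines an $F$-linear map $V^n\to V^m$, with kernel $\ker_VA$. Let $A^*$ be obtained by transposing $A$ and applying the involution to its entries. Then
\begin{equation}\label{eq:adj}
(Ax)\cdot y=x\cdot(A^*y)\qquad(x\in V^n,\ y\in V^m).
\end{equation}

\subsection{Sums and doubles}\label{ss:double}
If $V$ and $W$ are alternating $R$-modules, then so are their orthogonal sum $V\perp W$ and the module $V^-$ obtained by negating the form on $V$.

The $F$-linear dual $V^\vee$ is a left $R$-module under $(r\xi)(v)=\xi(r^*v)$. The \emph{double} of $V$ is $D(V):=V\oplus V^\vee$, with the form
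\[
\la(v,\xi),(w,\eta)\ra:=\la v,w\ra+\xi(w)-\eta(v).
\]
It is an alternating $R$-module extending $V$. It is also nondegenerate: if $(v,\xi)$ is orthogonal to $V^\vee$ then $v=0$, and if $(0,\xi)$ is orthogonal to $V$ then $\xi=0$.

\section{Generic automorphisms for symplectic spaces}\label{sec:pos}

Fix an $F$-algebra $R$ with involution. We shall axiomatise the existentially closed alternating $R$-modules.

Let $A$ be an $m\times n$ matrix over $R$. Call an $n\times n$ matrix $d$ over $F$ \emph{$A$-admissible} if $d=[u,u]$ for some alternating $R$-module $W$ and some $u\in\ker_WA$. Consider the following conditions on $V$, each imposed for all $m$, $n$ and $A$:
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=13mm]
\item\label{A1} $(\ker_VA)^\perp=A^*V^m$;
\item\label{A2} for each $A$-admissible $d$ and each $x\in V^n$, there is $v\in\ker_VA$ with $[v,v]=d$ and $[v,x]=0$.
\end{enumerate}
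Admissibility does not depend on $V$, and $F$ is finite. So both conditions are schemes of first-order sentences.

\begin{lemma}\label{lem:nec}
An existentially closed alternating $R$-module $V$ satisfies \ref{A1} and \ref{A2}.
\end{lemma}

\begin{proof}
By \eqref{eq:adj} we have $A^*V^m\subseteq(\ker_VA)^\perp$. Let $b\in V^n\setminus A^*V^m$, and choose an $F$-linear functional $\xi$ on $V^n$ that vanishes on $A^*V^m$ and takes the value $1$ at $b$. Regard $\xi$ as an element of $(V^\vee)^n\subseteq D(V)^n$. Then $\xi\cdot b=1$, and
\[
(A\xi)\cdot y=\xi\cdot(A^*y)=0\qquad\text{for all }y\in V^m.
\]
Since $A\xi\in(V^\vee)^m$, this forces $A\xi=0$. Thus the system $Az=0$, $z\cdot b=1$ has a solution in $D(V)$, and therefore in $V$. Hence $b\notin(\ker_VA)^\perp$, proving \ref{A1}.

For \ref{A2}, let $u\in\ker_WA$ witness that $d$ is admissible. Then $u$ solves the system $Av=0$, $[v,v]=d$, $[v,x]=0$ in $V\perp W$, so there is a solution in $V$.
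\end{proof}

For the converse, we first use \ref{A1} to solve linear problems.

\begin{lemma}\label{lem:lin}
Let $V\subseteq W$ be alternating $R$-modules, where $V$ satisfies \ref{A1}, and let $A$ be an $m\times n$ matrix over $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $b\in V^m\cap AW^n$, then $b\in AV^n$.
\item If $u\in\ker_WA$ and $y\in V^n$, then $[u',y]=[u,y]$ for some $u'\in\ker_VA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying \eqref{eq:adj} in $W$ gives $b\in(\ker_VA^*)^\perp$. By \ref{A1} for the matrix $A^*$, this annihilator is $AV^n$.

(ii) Let $Y$ be the $F$-span of the entries of $y$, and let $X=Y^n$, a finite-dimensional subspace of $V^n$. Each $u'\in\ker_VA$ defines a functional $x\mapsto u'\cdot x$ on $X$. These functionals form a subspace of $X^\vee$, whose common kernel is
\[
X\cap(\ker_VA)^\perp=X\cap A^*V^m.
\]
As $X$ is finite-dimensional, every functional vanishing on $X\cap A^*V^m$ arises in this way. By \eqref{eq:adj}, this applies to $x\mapsto u\cdot x$. So there is $u'\in\ker_VA$ with $u'\cdot x=u\cdot x$ for all $x\in X$. Taking $x$ to have $y_j$ in position $i$ and zeros elsewhere gives $\la u'_i,y_j\ra=\la u_i,y_j\ra$.
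\end{proof}

Next, \ref{A2} lets us correct the values of the form among the unknowns.

\begin{lemma}\label{lem:quad}
Let $V\subseteq W$ be alternating $R$-modules, where $V$ satisfies \ref{A1} and \ref{A2}. Suppose that $z\in W^n$ and $Az=b\in V^m$. Then there is $z'\in V^n$ with $Az'=b$ and $[z',z']=[z,z]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lin}(i), choose $y\in V^n$ with $Ay=b$. Then $u:=z-y$ lies in $\ker_WA$. By Lemma~\ref{lem:lin}(ii), choose $u'\in\ker_VA$ with $[u',y]=[u,y]$, and hence also $[y,u']=[y,u]$. Put $x:=y+u'$. Then $Ax=b$, and expanding gives
\[
d:=[z,z]-[x,x]=[u,u]-[u',u'].
\]
The matrix $d$ is $A$-admissible, as witnessed by the tuple with entries $(u_i,u'_i)$ in $W\perp V^-$. By \ref{A2} there is $v\in\ker_VA$ with $[v,v]=d$ and $[v,x]=0$. Now $z':=x+v$ satisfies $Az'=b$ and $[z',z']=[x,x]+d=[z,z]$.
\end{proof}

\begin{thm}\label{thm:R}
For every $F$-algebra $R$ with involution, $U(R)$ has a model companion. It is complete, and is axiomatised by $U(R)$, \ref{A1} and \ref{A2}.
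\end{thm}

\begin{proof}
Let $V$ satisfy these axioms. In view of \ref{ss:mc} and Lemma~\ref{lem:nec}, we need to show that $V$ is existentially closed.

Let $\theta$ be a quantifier-free formula with parameters in $V$, satisfied by a tuple $w$ in an extension $W$. Replacing $W$ by $D(W)$, we may assume that $W$ is nondegenerate. The formula $\theta$ is a Boolean combination of atomic formulas $p=0$ and $\la p,q\ra=c$, where each of the terms $p,q$ is an $R$-linear combination of the variables plus an element of $V$.

Lengthen $w$ to a tuple $z\in W^n$ as follows. For each term $p$ in these atomic formulas, add an entry $z_p=p(w)$. If $p(w)\neq0$, add a further entry that is not orthogonal to $p(w)$. Let $Az=b$ be the linear system consisting of the equations $z_p=p(w)$, together with $z_p=0$ for those $p$ with $p(w)=0$. Its constant terms lie in $V$.

Take $z'\in V^n$ as in Lemma~\ref{lem:quad}, and let $w'$ be the part of $z'$ corresponding to $w$. From $Az'=b$ we get $z'_p=p(w')$ for all $p$, and $p(w')=0$ whenever $p(w)=0$. From $[z',z']=[z,z]$ we get $\la p(w'),q(w')\ra=\la p(w),q(w)\ra$ for all $p,q$, and $p(w')\neq0$ whenever $p(w)\neq0$. Every atomic formula in $\theta$ therefore has the same truth value at $w'$ as at $w$. So $w'$ satisfies $\theta$.

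Finally, any two models of $U(R)$ embed in their orthogonal sum. Hence any two models of the companion embed in a third. These embeddings are elementary, so the companion is complete.
\end{proof}

\begin{cor}\label{cor:T2}
For every group $G$, the theory of models of $T_2$ with an action of $G$ by automorphisms has a model companion. In particular, the unstable theory $T_2$ admits a generic automorphism.
\end{cor}

\begin{proof}
Let $V_0$ be an infinite-dimensional space with zero form and trivial $G$-action. Every alternating $FG$-module $V$ embeds in $D(V\perp V_0)$, which is a model of $T_2$. So the theory in question has the same universal consequences as $U(FG)$, and Theorem~\ref{thm:R} applies. For the last assertion take $G=\Z$.
\end{proof}

\begin{rem}\label{rem:AP}
By Kikyo's theorem, $(T_2)_\sigma$ must fail the amalgamation property. This can be seen directly. Let $V$ have a symplectic basis $e_i,f_i$ $(i\in\Z)$, and let $\sigma$ increase subscripts by one. Since $\sigma$ fixes no nonzero vector, $V_1:=(\sigma-1)V$ is nondegenerate. The vector $b=e_1-e_0$ lies in $V_1\setminus(\sigma-1)V_1$, so $D(V_1)$ contains a fixed vector $z$ with $\la z,b\ra=1$. In any extension of $V$, however, a fixed vector is orthogonal to $b=\sigma e_0-e_0$. Hence $V$ and $D(V_1)$ have no amalgam over $V_1$.
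\end{rem}

\begin{rem}
Theorem~\ref{thm:R} needs no coherence hypothesis. In contrast, left $R$-modules without a form have a model companion only when $R$ is left coherent \cite{ES}. The theorem applies, for instance, to the monoid algebras of infinite symmetric inverse monoids and partition monoids, with their usual involutions. The acts of these monoids have no model companion, by \cite{BGR} and \cite{Whe}.
\end{rem}

In odd characteristic, a generic automorphism can be obtained as an ultraproduct of elements of finite symplectic groups. Recall that a theory is \emph{pseudofinite} if each of its finite subsets has a finite model.

\begin{prop}
The model companion of $(T_2)_\sigma$ is pseudofinite if and only if $F$ has odd characteristic.
\end{prop}

\begin{proof}
Here $R=F[t,t^{-1}]$. We first show that admissibility is always witnessed in a finite nondegenerate module. Let $Au=0$ and $[u,u]=d$. As $R$ is a principal ideal domain, the entries of $u$ generate a module $N=N_0\oplus Re_1\oplus\dots\oplus Re_r$, with $N_0$ finite and each $Re_j$ free. Choose $s$ so that these entries lie in the span of $N_0$ and the $\sigma^ie_j$ with $|i|\leq s$. Choose $h>4s$ with $\sigma^h=1$ on $N_0$, and put $\overline N=N/(\sigma^h-1)N$.

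The form on $N_0\times N$ descends to $N_0\times\overline N$. Give the images of $\sigma^ie_j$ and $\sigma^{i'}e_{j'}$ the pairing $\la\sigma^ce_j,e_{j'}\ra$ if $i-i'\equiv c\pmod h$ with $|c|\leq2s$, and the pairing $0$ if there is no such $c$. This defines an invariant alternating form on $\overline N$, and the image of $u$ is a witness in $D(\overline N)$.

Suppose that the characteristic is odd. List the finite nondegenerate alternating $R$-modules as $W_1,W_2,\dots$, and let $V_q$ be the orthogonal sum of $q$ copies of each of $W_1,\dots,W_q$. By finite-dimensional linear algebra, $V_q$ satisfies \ref{A1}. Consider an instance of \ref{A2}, witnessed by $u\in W_j^n$. If $q\geq j$ and $q>3|W_j|^n$, then any $x\in V_q^n$ has the same component in four copies of $W_j$. Every element of $F$ is a sum of two squares, so there are $\alpha,\beta\in F$ with $2\alpha^2+2\beta^2=1$. The tuple $v=(\alpha u,-\alpha u,\beta u,-\beta u)$, supported on those four copies, satisfies $Av=0$, $[v,v]=d$ and $[v,x]=0$. Thus each axiom holds in $V_q$ for all large $q$.

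Suppose that the characteristic is $2$. If $\sigma$ interchanges the basis vectors of a hyperbolic plane, then either of them satisfies $\sigma^2z=z$ and $\la z,\sigma z\ra=1$. By \ref{A2}, the companion asserts that such a $z$ can be found orthogonal to any given vector. However, $z\mapsto\la z,\sigma z\ra^{1/2}$ is $F$-linear on $\ker(\sigma^2-1)$. In a finite nondegenerate module it therefore equals $z\mapsto\la z,x\ra$ for some $x$, and the assertion fails at $x$.
\end{proof}

\section{Annihilators of fixed vectors}\label{sec:ann}

We now let $k\geq2$ be arbitrary, and put $l=k-1$. Let $V$ be a model of $(U_k)_\sigma$. The automorphism $\sigma$ acts on the exterior power $\Lambda^lV$, and $\omega$ induces an invariant pairing $V\times\Lambda^lV\to F$. Define
\[
\Ann(V):=\{w\in\Lambda^lV\mid \omega(z,w)=0\text{ for all $z\in V$ with }\sigma z=z\}.
\]
An element of the form $x_1\wedge\dots\wedge x_l$ is \emph{decomposable}. For $r\geq1$ let
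\[
Y_r(V):=\{\sigma w-w\mid w\text{ is a sum of at most $r$ decomposable elements}\}.
\]
By invariance, $Y_1(V)\subseteq Y_2(V)\subseteq\dots\subseteq\Ann(V)$.

The configuration that replaces the forbidden monoid of \cite{BGR} is a tuple $a_1,\dots,a_l\in V$ with the following property:
\begin{enumerate}[label=\textup{(I)},leftmargin=13mm]
\item\label{I} the vectors $\sigma^ia_j$, for $i\in\Z$ and $1\leq j\leq l$, are linearly independent.
\end{enumerate}
This says nothing about $\omega$, and it persists in every extension of $V$. The purpose of this section is to prove the following.

\begin{thm}\label{thm:forbid}
Let $k\geq3$. If a model $V$ of $(U_k)_\sigma$ contains a tuple satisfying \ref{I}, then some elementary extension of $V$ is not existentially closed.
\end{thm}

The two steps correspond to those in \cite[Section 4]{BGR}. The first identifies the annihilator as the union of the chain.

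\begin{lemma}\label{lem:ann}
If $V$ is an existentially closed model of $(U_k)_\sigma$, then
\[
\Ann(V)=(\sigma-1)\Lambda^lV=\bigcup_{r\geq1}Y_r(V).
\]
\end{lemma}

\begin{proof}
Only the inclusion $\Ann(V)\subseteq(\sigma-1)\Lambda^lV$ needs proof. Suppose that $w\notin(\sigma-1)\Lambda^lV$. Choose a linear functional $\gamma$ on $\Lambda^lV$ that vanishes on $(\sigma-1)\Lambda^lV$ and has $\gamma(w)=1$. Let $V'=V\oplus Fz$, with $\sigma z=z$. Since
\[
\Lambda^kV'=\Lambda^kV\oplus(z\wedge\Lambda^lV),
\]
we may extend $\omega$ to $V'$ by setting $\omega(z,w')=\gamma(w')$ for $w'\in\Lambda^lV$. The extended form is invariant because $\gamma$ is. So the system $\sigma z=z$, $\omega(z,w)=1$ has a solution in $V'$, and hence in $V$. Thus $w\notin\Ann(V)$.
\end{proof}

The second step shows that the configuration keeps the chain growing, whatever else $V$ contains.

\begin{prop}\label{prop:chain}
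Let $l\geq2$, let $a_1,\dots,a_l\in V$ satisfy \ref{I}, and put $a=a_1\wedge\dots\wedge a_l$. For $n,r\geq1$, the element $\sigma^na-a$ belongs to $Y_n(V)$, and it does not belong to $Y_r(V)$ if $n>lr$.
\end{prop}

\begin{proof}
The first assertion holds because $\sigma^na-a=(\sigma-1)(a+\sigma a+\dots+\sigma^{n-1}a)$.

Let $t_1,\dots,t_l$ be independent indeterminates. View $F(t_i)$ as a module over the principal ideal domain $F[t,t^{-1}]$, with $t$ acting as $t_i$. It is divisible, hence injective. By \ref{I}, the $a_j$ freely generate a submodule of $V$. So there are $F$-linear maps $\alpha_i\colon V\to F(t_i)$ with
\[
\alpha_i(\sigma x)=t_i\alpha_i(x),\qquad \alpha_i(a_i)=1,\qquad \alpha_i(a_j)=0\quad(j\neq i).
\]
Define an $F$-linear map
\[
\delta\colon\Lambda^lV\to F(t_1,\dots,t_l),\qquad x_1\wedge\dots\wedge x_l\mapsto\det\big(\alpha_i(x_j)\big).
\]
Writing $s=t_2\cdots t_l$, we have $\delta(a)=1$ and $\delta(\sigma w)=t_1s\,\delta(w)$ for all $w$.

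Suppose that $\sigma^na-a=\sigma w-w$, where $w$ is a sum of at most $r$ decomposable elements. Applying $\delta$ and dividing by $t_1s-1$ gives
\begin{equation}\label{eq:rank}
\delta(w)=\sum_{i=0}^{n-1}t_1^is^i.
\end{equation}
Let $K=F(t_2,\dots,t_l)$. The fields $F(t_1)$ and $K$ are linearly disjoint over $F$, so we may identify the ring they generate with $F(t_1)\otimes_FK$. Expanding each determinant along its first row shows that $\delta(w)\in H\otimes_FK$ for some $F$-subspace $H\subseteq F(t_1)$ of dimension at most $lr$.

Since $l\geq2$, the elements $1,s,\dots,s^{n-1}$ of $K$ are linearly independent over $F$. It follows from \eqref{eq:rank} that $1,t_1,\dots,t_1^{n-1}\in H$. Hence $n\leq lr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forbid}]
An equation between two sums of decomposable elements holds in $\Lambda^lV$ if and only if it holds in the exterior power of the span of the vectors involved. Its truth therefore depends only on the linear relations among those vectors. As $F$ is finite, it is expressed by a quantifier-free formula.

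With $a$ as in Proposition~\ref{prop:chain}, the conditions
\[
y_1\wedge\dots\wedge y_l-a\in\Ann,\qquad y_1\wedge\dots\wedge y_l-a\notin Y_r\quad(r\geq1)
\]
are thus first-order formulas in $y_1,\dots,y_l$, with parameters $a_1,\dots,a_l$. By Proposition~\ref{prop:chain}, any finitely many of them are satisfied in $V$ by $y_j=\sigma^na_j$, for large $n$. By compactness they are all satisfied in some elementary extension $V'$. Then $\Ann(V')\neq\bigcup_rY_r(V')$, so $V'$ is not existentially closed, by Lemma~\ref{lem:ann}.
\end{proof}

\begin{rem}
When $k=2$, every element of $\Lambda^1V=V$ is decomposable, so $Y_1(V)=Y_2(V)=\cdots$. Lemma~\ref{lem:ann} then becomes a first-order statement, namely the case $A=(t-1)$ of \ref{A1}.
\end{rem}

\section{Higher forms and forms over algebraically closed fields admit no generic automorphism}\label{sec:neg}

We can now finish the proof of the main theorem.

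\begin{thm}\label{thm:Tk}
For $k\geq3$, the theory $T_k$ does not admit a generic automorphism.
\end{thm}

\begin{proof}
Otherwise $(U_k)_\sigma$ has a model companion, by \ref{ss:aut}. The free $F[t,t^{-1}]$-module of rank $k-1$, with zero form, embeds in a model $V$ of this companion, and its basis satisfies \ref{I}. Every elementary extension of $V$ is again a model of the companion, and so is existentially closed. This contradicts Theorem~\ref{thm:forbid}.
\end{proof}

The finiteness of the field also matters. Let $T_\infty$ be the two-sorted theory of infinite-dimensional symplectic spaces over algebraically closed fields of a fixed characteristic, with predicates for linear independence \cite{Gra}. An automorphism now acts on both sorts.

\begin{prop}
The theory $(T_\infty)_\sigma$ has no model companion.
\end{prop}

\begin{proof}
Suppose that it has one. Some model of the companion contains a vector $a$ with linearly independent translates, since we may start from the shift in Remark~\ref{rem:AP}, taken over an algebraically closed field. The formula
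\[
\psi(y):\qquad\exists z\,\big(\sigma z=z\ \wedge\ \la z,a\ra=1\ \wedge\ \la z,y\ra=0\big)
\]
fails at $y=\sigma^na$ for every $n$. By compactness, some elementary extension $(V,K)$ contains a vector $b$ such that $\psi(b)$ fails and the vectors $\sigma^ia,\sigma^ib$ $(i\in\Z)$ are linearly independent over $K$.

The quotient of the symmetric algebra of $V$ by the ideal generated by all $\sigma^ia-1$ and $\sigma^ib$ is then a polynomial ring over $K$, on which $\sigma$ acts. Extend $\sigma$ to an algebraic closure $K'$ of its field of fractions. The natural map $V\to K'$ extends to a $K'$-linear functional $\gamma$ on $V'=K'\otimes_KV$. It commutes with $\sigma$, and satisfies $\gamma(a)=1$ and $\gamma(b)=0$.

Form the double $D(V')$ over $K'$, with $\sigma$ acting on functionals by $\xi\mapsto\sigma\circ\xi\circ\sigma^{-1}$. This is a model of $(T_\infty)_\sigma$ extending $(V,K)$, in which $\gamma$ witnesses $\psi(b)$. So $(V,K)$ is not existentially closed, a contradiction.
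\end{proof}

A description of all unstable theories that admit a generic automorphism remains to be found. Our example relies on vector addition, which packs arbitrarily many translates of an element into a single witness. We therefore ask whether Pillay's conjecture holds for theories that eliminate quantifiers in a finite \emph{relational} language. The contrast between $T_2$ and $T_3$ raises a second question: can a theory admit a generic automorphism if one of its formulas encodes every finite tripartite $3$-uniform hypergraph?

\begin{thebibliography}{99}

\bibitem{BS} J.~T. Baldwin and S.~Shelah, Model companions of $T_{\mathrm{Aut}}$ for stable $T$, \emph{Notre Dame J. Formal Logic} \textbf{42} (2001), 129--142.

\bibitem{BGR} M.~Brookes, V.~Gould and N.~Ru\v{s}kuc, Coherency properties for monoids of transformations and partitions, arXiv preprint, 2023.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} \textbf{351} (1999), 2997--3071.

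\bibitem{CP} Z.~Chatzidakis and A.~Pillay, Generic structures and simple theories, \emph{Ann. Pure Appl. Logic} \textbf{95} (1998), 71--92.

\bibitem{ES} P.~Eklof and G.~Sabbagh, Model-completions and modules, \emph{Ann. Math. Logic} \textbf{2} (1971), 251--295.

\bibitem{Gra} N.~Granger, \emph{Stability, simplicity and the model theory of bilinear forms}, PhD thesis, University of Manchester, 1999.

\bibitem{Hod} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Kik} H.~Kikyo, Model companions of theories with an automorphism, \emph{J. Symbolic Logic} \textbf{65} (2000), 1215--1222.

\bibitem{KP} H.~Kikyo and A.~Pillay, The definable multiplicity property and generic automorphisms, \emph{Ann. Pure Appl. Logic} \textbf{106} (2000), 263--273.

\bibitem{KS} H.~Kikyo and S.~Shelah, The strict order property and generic automorphisms, \emph{J. Symbolic Logic} \textbf{67} (2002), 214--216.

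\bibitem{Las} D.~Lascar, Les beaux automorphismes, \emph{Arch. Math. Logic} \textbf{31} (1991), 55--68.

\bibitem{Mac} A.~Macintyre, Generic automorphisms of fields, \emph{Ann. Pure Appl. Logic} \textbf{88} (1997), 165--180.

\bibitem{Pre} M.~Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

\bibitem{She} S.~Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem{Whe} W.~H. Wheeler, Model-companions and definability in existentially complete structures, \emph{Israel J. Math.} \textbf{25} (1976), 305--330.

\end{thebibliography}

\end{document}
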